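\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\OOO}{\mathscr O}
\newcommand{\Prim}{\mathscr P}
\newcommand{\F}{\mathscr F}
\newcommand{\mmm}{\mathfrak m}
\newcommand{\nnn}{\mathfrak n}
\newcommand{\uuu}{\mathfrak u}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\bs}{\backslash}
\newcommand{\Ga}{\Gamma}
\newcommand{\n}{\operatorname{n}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\covol}{\operatorname{Covol}}
\newcommand{\GL}{\operatorname{GL}}
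\newcommand{\SLO}{\operatorname{SL}_2(\OOO)}
\newcommand{\SLH}{\operatorname{SL}_2(\HH)}
\newcommand{\autom}{\operatorname{SU}_f(\OOO)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On counting representations by binary Hamiltonian forms\\
with the geometry of numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Parkkonen and Paulin on the
asymptotic number of nonequivalent primitive representations of
integers by an indefinite binary quaternionic Hermitian form. It
consists of a sieve, one integral, and a count of lattice points in
cylinders. It uses neither the geodesic flow nor the volume of any
hyperbolic $5$-orbifold. A further argument gives the version for an
arbitrary finite index subgroup of $\SLO$, with the covolume of $\SLO$
as a by-product.
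\end{abstract}

\section{Introduction}

A {\it binary Hamiltonian form} is a Hermitian form in two variables
over Hamilton's quaternions $\HH$.

For an indefinite binary quadratic form, the mean number of
nonequivalent representations of an integer was found by Dirichlet,
who counted lattice points in a sector bounded by a hyperbola. The
Hamiltonian problem was solved by Parkkonen and Paulin \cite{PP1} with
dynamical methods. They later added an error term \cite{PP3}, which we
do not consider here. Gorodnik and Paulin \cite{GP} used exponential
mixing to treat a large class of similar problems with anisotropic
groups, and they point out that formulas of this kind also come from
the zeta functions of Sato and Shintani \cite{SS}. In this paper, we
show that Dirichlet's method is enough to prove the theorem of
\cite{PP1}, with its explicit constant.

\medskip
Write $\n$ and $\tr$ for the reduced norm and trace of $\HH$. We fix a
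definite quaternion algebra $A\subset\HH$ over $\QQ$ of reduced
discriminant $D_A$, a maximal order $\OOO$ of $A$, and a nonzero left
fractional ideal $\mmm$ of $\OOO$. We also fix a form
$$
f(u,v)=a\n(u)+\tr(\overline u\,b\,v)+c\n(v)
$$
with $a,c\in\ZZ$, $b\in\OOO$ and $\Delta(f)=\n(b)-ac>0$. Let
$\Ga=\SLO$ be the unit group of the matrix ring $M_2(\OOO)$, and let
$\autom$ be the stabilizer of $f$ in $\Ga$. The symmetric space of
$\autom$ is the real hyperbolic $4$-space, of curvature $-1$, and
$\covol(\autom)$ is the volume of the quotient. Let
$$
\Prim_\mmm=\{(u,v)\in\mmm\times\mmm\;:\;\OOO u+\OOO v=\mmm\}
$$
be the set of {\it $\mmm$-primitive} pairs, and let
$$
\psi_{f,\mmm}(s)=\card\ \autom\bs
\{w\in\Prim_\mmm\;:\;|f(w)|\leq \n(\mmm)\,s\}\;.
$$
The letter $p$ always denotes a prime number.

\begin{theo}[Parkkonen-Paulin {\cite[Theo.~1]{PP1}}]\label{theo:main}
When $s\to+\infty$,
$$
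\psi_{f,\mmm}(s)\sim\frac{45\,D_A\,\covol(\autom)}
{2\pi^2\,\zeta(3)\,\Delta(f)^2\prod_{p|D_A}(p^3-1)}\;s^4\;.
$$
\end{theo}

In \cite{PP1}, this is deduced from a refinement which counts inside
one orbit of a finite index subgroup of $\Ga$. We prove the refinement
as well, without any congruence assumption on the subgroup (see
Theorem \ref{theo:G}).

The original proof of Theorem \ref{theo:main} has three parts. The
first is the counting theorem of \cite{PP2} for common perpendiculars,
which rests on the mixing of the geodesic flow. The second is the
value of $\covol(\Ga)$, obtained from Eisenstein series or from
Prasad's formula. The third is the classification of the cusps of
$\Ga$, whose volumes are computed and then added using the mass
formula.

Our proof of Theorem \ref{theo:main} needs none of the three. We write
the constant as the density of $\Prim_\mmm$ in $\RR^8$ (Section
\ref{sect:sieve}) times the Euclidean volume of a fundamental domain
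for $\autom$ in $\{|f|\leq1\}$ (Section \ref{sect:count}). This domain
is unbounded, unlike Dirichlet's, but Lemma \ref{lem:cusp} shows that
its ends contain few lattice points. The scheme is a classical one:
compare Siegel \cite{Sie1} for counting in unbounded fundamental
domains, and Schanuel \cite{Sch} for primitive vectors over number
fields.

The final section computes the density of a single orbit, which gives
Theorem \ref{theo:G}. It is not needed for Theorem \ref{theo:main}.
The reader familiar with maximal orders and with cusps of arithmetic
groups needs Section \ref{sect:back} only for its notation.

\section{Background on maximal orders and groups of automorphs}
\label{sect:back}

We give $\HH$ the Euclidean norm $|x|=\n(x)^{1/2}$. The right
$\HH$-vector space $V=\HH\times\HH$ then has a Euclidean norm
$\|\cdot\|$ and a Lebesgue measure $\Leb$. The left and right orders
of a $\ZZ$-lattice $\aaa$ of $A$ are denoted by $\OOO_\ell(\aaa)$ and
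$\OOO_r(\aaa)$. Their unit groups are finite. We use two standard
facts, for which we refer to \cite{Vig}.
\begin{enumerate}
\item[(O1)] A left or right fractional ideal $\aaa$ of a maximal order
of $A$ is locally principal, and its covolume in $\HH$ is
$\frac{D_A}{4}\n(\aaa)^2$.
\item[(O2)] The ring $\OOO/p\OOO$ is isomorphic to $M_2(\FF_p)$ if
$p\nmid D_A$. It is a local ring with residue field $\FF_{p^2}$ if
$p\mid D_A$.
\end{enumerate}
The set $\Prim_\mmm$ is $\Ga$-invariant. If it contains both $w$ and
$w\lambda$, then $\mmm\lambda=\mmm$. Hence
\begin{equation}\label{eq:line}
\card(\Prim_\mmm\cap w\HH)\leq|\OOO_r(\mmm)^\times|
\quad\text{for every } w\in V\;.
\end{equation}

\medskip
The line through a nonzero vector $w=(u,v)$ is identified with the
point $[w]=uv^{-1}$ of $\HH\cup\{\infty\}$, on which $\GL_2(\HH)$ acts
by M\"obius transformations. Let $\Omega_f=\{[w]:f(w)>0\}$. The form
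$f_0(u,v)=\tr(\overline u\,v)$ satisfies
\begin{equation}\label{eq:f0}
f_0(zv,v)=2\,|v|^2\Re z\;,
\end{equation}
so $\Omega_{f_0}$ is the halfspace $\{\Re z>0\}$. We give it the
hyperbolic metric $|dz|/\Re z$. As $f$ is indefinite, we have
$f\circ g=f_0$ for some $g\in\GL_2(\HH)$, and we use $g$ to carry this
metric to $\Omega_f$. Thus $\Omega_f$ is the symmetric space of the
unitary group of $f$, in which only $\pm\id$ act trivially. The same
is true of $\Omega_{-f}$. So for every finite index subgroup $H$ of
$\autom$, with $\Vol$ the hyperbolic volume,
$$
\covol(H)=\Vol(H\bs\Omega_f)=\Vol(H\bs\Omega_{-f})\;.
$$

By reduction theory \cite[\S\S 13, 15]{Bor}, this volume is finite,
and $H\bs\Omega_f$ is the union of a compact set and of finitely many
cusps, one for each $H$-orbit of isotropic lines of $A\times A$. Every
nonzero isotropic vector of $A\times A$ belongs to a hyperbolic basis
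over $A$, so this may be stated as follows. There exist $C>0$ and
$g_1,\dots,g_k\in\GL_2(A)$ with $f\circ g_i=f_0$, such that:
\begin{enumerate}
\item[(R1)] if $w\in A\times A$ is nonzero and $f(w)=0$, then
$[w]\in Hg_i\infty$ for some $i$;
\item[(R2)] for every $T\geq1$, there is a compact subset $K_T$ of
$\Omega_f$ with
$$
\Omega_f=H\,(K_T\cup g_1S_T\cup\dots\cup g_kS_T)\;,
$$
where $S_T=\{z\in\HH\;:\;\Re z\geq T,\ |\Im z|\leq C\}$.
\end{enumerate}

\section{Using a sieve to compute the density of primitive pairs}
\label{sect:sieve}

We say that a subset $X$ of $V$ has {\it density} $\delta(X)$ if
$$
\lim_{t\to+\infty}t^{-8}\card(X\cap tB)=\delta(X)\Leb(B)
$$
for every bounded subset $B$ of $V$ with negligible boundary. By
Riemann sums, a translate of a $\ZZ$-lattice has density equal to the
inverse of the covolume of the lattice.

\begin{prop}\label{prop:sieve}
The set $\Prim_\mmm$ has density
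$$
\delta(\Prim_\mmm)=
\frac{1440\,D_A}{\pi^4\,\zeta(3)\,\n(\mmm)^4\prod_{p|D_A}(p^3-1)}\;.
$$
\end{prop}

A closely related statement is derived from mixing in
\cite[Theo.~2]{PP3}. We argue as one does for pairs of coprime
integers.

\begin{proof}
Call an element of $\mmm\times\mmm$ {\it bad at $p$} if it lies in
$\nnn\times\nnn$ for some maximal left $\OOO$-submodule $\nnn$ of
$\mmm$ containing $p\mmm$. A simple quotient of $\mmm$ is finite,
hence is killed by a prime. So $\Prim_\mmm$ is the set of pairs which
are bad at no prime.

Being bad at $p$ is a condition modulo $p\mmm$, and
$\mmm/p\mmm\simeq\OOO/p\OOO$ as left modules by (O1). Let $\theta_p$
be the proportion of classes of pairs which are not bad at $p$. We
compute it with (O2). If $p\mid D_A$, there is only one $\nnn$, it has
index $p^2$, and $\theta_p=1-p^{-4}$. If $p\nmid D_A$, the submodules
$\nnn$ correspond to the annihilators in $M_2(\FF_p)$ of the $p+1$
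lines of $\FF_p^{\,2}$, and again have index $p^2$. A pair of matrices
is then not bad exactly when the $4\times2$ matrix obtained by
stacking them has rank $2$, so that $\theta_p=(1-p^{-4})(1-p^{-3})$.

The set $X_q$ of pairs which are bad at no $p\leq q$ is a finite union
of translates of a lattice. By (O1) and the Chinese remainder theorem,
$$
\delta(X_q)=\frac{16}{D_A^2\n(\mmm)^4}\prod_{p\leq q}\theta_p\;.
$$

It remains to bound the effect of the primes $p>q$. For $\nnn$ as
above and $x\in\nnn-\{0\}$, comparing the covolumes of
$\OOO x\subset\nnn$ gives $\n(x)\geq p\n(\mmm)$. Hence distinct points
of $\nnn\times\nnn$ are at distance at least $\rho=(p\n(\mmm))^{1/2}$.
The ball $\{\|w\|\leq t\}$ contains no nonzero point of
$\nnn\times\nnn$ if $t<\rho$. If $t\geq\rho$, it contains at most
$(3t/\rho)^8$ of them, by packing balls of radius $\rho/2$. So for
every $t>0$, the number of nonzero points of $X_q-\Prim_\mmm$ in this
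ball is at most
$$
\frac{(3t)^8}{\n(\mmm)^4}\sum_{p>q}\frac{p+1}{p^4}\;.
$$
The sum tends to $0$ as $q\to+\infty$. Therefore $\Prim_\mmm$ has
density
$$
\lim_{q\to+\infty}\delta(X_q)=
\frac{16}{D_A^2\n(\mmm)^4\,\zeta(4)\,\zeta(3)\prod_{p|D_A}(1-p^{-3})}\;.
$$
We conclude using $\zeta(4)=\pi^4/90$ and $D_A=\prod_{p|D_A}p$.
\end{proof}

\section{Counting representations in a fundamental domain}
\label{sect:count}

For a subgroup $H$ of $\Ga$, put $\iota_H=2/|H\cap\{\pm\id\}|$.

\begin{prop}\label{prop:count}
Let $H$ have finite index in $\autom$, and let $X$ be an $H$-invariant
subset of $\Prim_\mmm$ which has a density. Then
$$
\lim_{s\to+\infty}s^{-4}\card\ H\bs\{w\in X:|f(w)|\leq s\}
=\frac{\iota_H\,\pi^2\covol(H)}{64\,\Delta(f)^2}\;\delta(X)\;.
$$
\end{prop}

The proof uses two lemmas on the truncated cones
$$
B_f(E)=\{w\in V\;:\;0<f(w)\leq1,\ [w]\in E\}\;,
\qquad E\subset\Omega_f\;.
$$
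Note that replacing $f(w)\leq1$ by $f(w)\leq s$ gives the dilated set
$\sqrt s\,B_f(E)$.

\begin{lemm}\label{lem:vol}
For every Borel subset $E$ of $\Omega_f$,
$$
\Leb(B_f(E))=\frac{\pi^2}{64\,\Delta(f)^2}\,\Vol(E)\;.
$$
\end{lemm}

\begin{proof}
As a quadratic form on $\RR^8$, the form $f$ has matrix
$\left(\begin{smallmatrix}aI&M\\{}^tM&cI\end{smallmatrix}\right)$,
where $M$ is the left multiplication by $b$. Since ${}^tMM=\n(b)I$,
its determinant is $\Delta(f)^4$. Hence if $f\circ g=f_0$, then $g$
multiplies $\Leb$ by $\Delta(f)^{-2}$, and we may assume that $f=f_0$.
The substitution $u=zv$ has Jacobian $|v|^4$, and the unit sphere of
$\HH$ has volume $2\pi^2$. By Equation \eqref{eq:f0},
$$
\Leb(B_{f_0}(E))=\int_E\int_0^{(2\Re z)^{-1/2}}2\pi^2r^7\,dr\,dz
=\frac{\pi^2}{64}\int_E\frac{dz}{(\Re z)^4}\;.
$$
The last integral is $\Vol(E)$.
\end{proof}

\begin{lemm}\label{lem:cusp}
Let $\Lambda$ be a $\ZZ$-lattice in $\HH$. For all $s>0$ and $T\geq1$,
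the set $\sqrt s\,B_{f_0}(S_T)$ contains $O(s^4/T^3)$ points of
$\Lambda\times\Lambda$. The implied constant depends only on $\Lambda$
and $C$.
\end{lemm}

\begin{proof}
Let $(u,v)=(zv,v)$ be such a point. By Equation \eqref{eq:f0}, we have
$0<|v|^2\leq s/(2T)$, which leaves $O(s^2/T^2)$ choices for $v$.

Fix $v$. Since $0<\Re z\leq s/(2|v|^2)$ and $|\Im z|\leq C$, the point
$u=zv$ lies in a solid cylinder of length $s/(2|v|)\geq|v|$, whose
cross-section is a $3$-ball of radius $C|v|$. As $v\in\Lambda-\{0\}$,
the length and the radius are bounded below by a positive constant.
Thickening the cylinder by the diameter of a fundamental cell of
$\Lambda$ therefore multiplies its volume by a bounded factor. So the
number of choices for $u$ is at most a constant times this volume,
that is, $O(s|v|^2)=O(s^2/T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
By (R1) and Equation \eqref{eq:line}, the form $f$ vanishes on only
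finitely many $H$-orbits in $X$. Let $N(s)$ be the number of
$H$-orbits in $X$ on which $0<f\leq s$, and let
$e=|H\cap\{\pm\id\}|=2/\iota_H$. It suffices to prove that
\begin{equation}\label{eq:half}
\lim_{s\to+\infty}\frac{e\,N(s)}{s^4}
=\frac{\pi^2\covol(H)}{64\,\Delta(f)^2}\;\delta(X)\;,
\end{equation}
and to add to it the same statement for $-f$.

Let $\F$ be a closed Dirichlet polyhedron for $H$ in $\Omega_f$,
centered at a point $o$ whose stabilizer is $H\cap\{\pm\id\}$. Let
$\F_R$ be its intersection with the closed ball of center $o$ and
radius $R$, and let $\F_R^\circ$ be the interior of $\F_R$. The set
$\F_R$ is compact and convex, so its boundary is negligible. Hence
$B_f(\F_R)$ and $B_f(\F_R^\circ)$ are bounded, and their boundaries,
which lie in $\{0\}\cup\{f=1\}\cup B_f(\partial\F_R)$, are negligible.

Choose a $\ZZ$-lattice $\Lambda$ such that $\Lambda\times\Lambda$
contains every $g_i^{-1}(\mmm\times\mmm)$. This is possible since
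$g_i\in\GL_2(A)$. Fix $T\geq1$, and let $R$ be large enough that
$K_T\subset H\F_R$. By (R2), each orbit counted by $N(s)$ meets
$\sqrt s\,B_f(\F_R)$ or one of the sets $g_i(\sqrt s\,B_{f_0}(S_T))$.
In the first case, it does so in at least $e$ points. On the other
hand, an orbit meets $\sqrt s\,B_f(\F_R^\circ)$ in at most $e$ points.
With Lemma \ref{lem:cusp}, we obtain
$$
\card\big(X\cap\sqrt s\,B_f(\F_R^\circ)\big)\leq e\,N(s)\leq
\card\big(X\cap\sqrt s\,B_f(\F_R)\big)+O(s^4/T^3)\;,
$$
with an implied constant independent of $s$, $R$ and $T$. By the
definition of the density and Lemma \ref{lem:vol}, both cardinalities,
divided by $s^4$, tend to
$\frac{\pi^2}{64\Delta(f)^2}\Vol(\F_R)\,\delta(X)$ as $s\to+\infty$.
Letting $R$, and then $T$, tend to $+\infty$ gives Equation
\eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Apply Proposition \ref{prop:count} to $H=\autom$ and $X=\Prim_\mmm$,
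with $\n(\mmm)s$ in place of $s$. Here $\iota_H=1$, the density is
given by Proposition \ref{prop:sieve}, and
$\frac{1440}{64}=\frac{45}{2}$.
\end{proof}

\section{Representing integers within a single orbit}
\label{sect:orbit}

Let $G$ be any finite index subgroup of $\Ga$. For a nonzero vector
$w=(x,y)$ of $A\times A$, let $\Ga_w$ and $G_w$ be its stabilizers.
Put $\uuu_w=\OOO+xy^{-1}\OOO$ if $y\neq0$, and $\uuu_w=\OOO$ if $y=0$.

\begin{theo}[Parkkonen-Paulin {\cite[\S 6]{PP1}}]\label{theo:G}
Let $w=(x,y)$ be a nonzero element of $\OOO\times\OOO$, let
$\mmm=\OOO x+\OOO y$, and let $H=\autom\cap G$. When $s\to+\infty$,
\begin{multline*}
\card\ H\bs\{\xi\in Gw\;:\;|f(\xi)|\leq\n(\mmm)\,s\}\\
\sim\frac{540\;\iota_G\;[\Ga_w:G_w]\;\covol(H)}
{\pi^2\,\zeta(3)\,|\OOO_\ell(\uuu_w)^\times|\,\Delta(f)^2\,[\Ga:G]
\prod_{p|D_A}(p^3-1)(1-p^{-1})}\;s^4\;.
\end{multline*}
\end{theo}

By Proposition \ref{prop:count}, we only have to find the density of
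$Gw$. Let $\SLH$ be the group of elements of $\GL_2(\HH)$ which
preserve $\Leb$. We use three more classical facts.
\begin{enumerate}
\item[(F1)] The group $\Ga$ is a lattice in $\SLH$ (Borel and
Harish-Chandra, see \cite[\S 13]{Bor}).
\item[(F2)] Every $\ZZ$-lattice in $A\times A$ which is a right
$\OOO$-module is free over $\OOO$. This is Eichler's principal ideal
theorem \cite[Theo.~34.9]{Rei} for the right ideals of $M_2(\OOO)$.
\item[(F3)] Summing over the right ideal classes of $\OOO$, we have
Eichler's mass formula \cite{Eic}:
$\sum_{[\uuu]}|\OOO_\ell(\uuu)^\times|^{-1}
=\frac1{24}\prod_{p|D_A}(p-1)$.
\end{enumerate}

The group $\SLH$ is transitive on $V-\{0\}$, and the stabilizer of
$e_1=(1,0)$ is
$$
L=\Big\{\begin{pmatrix}1&\beta\\0&\alpha\end{pmatrix}\;:\;
\alpha,\beta\in\HH,\ |\alpha|=1\Big\}\;.
$$
We give $L$ the bi-invariant measure $d\alpha\,d\beta$, where
$d\alpha$ has total mass $1$ and $d\beta$ is the Lebesgue measure. We
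normalize the Haar measure $dg$ of $\SLH$ so that the quotient measure
on $V-\{0\}$ is $\Leb$. Let $\nu(G)$ be the measure of $\SLH/G$. Let
$\nu(G_w)$ be the measure of $L/g_w^{-1}G_wg_w$, where $g_w$ is any
element of $\SLH$ with $g_we_1=w$. For every nonnegative
$\varphi\in C_c(V)$, unfolding gives the mean value formula (compare
\cite{Sie2})
\begin{equation}\label{eq:unfold}
\int_{\SLH/G}\ \sum_{\xi\in Gw}\varphi(g\xi)\,dg
=\int_{\SLH/G_w}\varphi(gw)\,dg=\nu(G_w)\int_V\varphi\;d\Leb\;.
\end{equation}

The next lemma is a special case of Moore's ergodicity theorem
\cite{Moo}. We include the usual proof for $\operatorname{SL}_2(\RR)$,
which applies unchanged.

\begin{lemm}\label{lem:ergodic}
Every $G$-invariant element $h$ of $\mathrm L^\infty(V)$ is constant.
\end{lemm}

\begin{proof}
By (F1), the function $F(g)=h(ge_1)$ lies in $\mathrm L^2(G\bs\SLH)$,
on which $\SLH$ acts unitarily by right translations. The continuous
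function $\phi(g)=\|g\cdot F-F\|_2$ is left and right invariant under
the stabilizer of $F$, which contains $L$. Hence $\phi(g)=\Phi(ge_1)$
for a continuous $L$-invariant function $\Phi$ on $V-\{0\}$. This
invariance gives $\Phi(u,v)=\Phi(1,v)$ when $v\neq0$. Letting $v\to0$,
we get $\Phi(u,0)=\Phi(1,0)=0$ for all $u\neq0$. So the upper
triangular subgroup fixes $F$. This subgroup has a dense double coset,
the set of matrices with nonzero lower left entry. Therefore $\phi$ is
constant, equal to $\phi(\id)=0$, and $F$ is constant.
\end{proof}

\begin{prop}\label{prop:orbit}
For every $w\in\Prim_\mmm$, the orbit $Gw$ has density
$\nu(G_w)/\nu(G)$.
\end{prop}

The analogue for lattices in $\operatorname{SL}_2(\RR)$ is due to Veech
\cite[Theo.~16.1]{Vee}, from whom we take the idea of reading the
constant off the mean value formula. His proof uses an
equidistribution theorem of Eskin and McMullen. Here Lemma
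\ref{lem:ergodic} suffices, because $Gw$ lies in a $\ZZ$-lattice.

\begin{proof}
For $t\geq1$, let $\mu_t$ be $t^{-8}$ times the counting measure of
$t^{-1}Gw$. It is $G$-invariant. It is dominated by the corresponding
measure for $\mmm\times\mmm$, which converges to a multiple of $\Leb$.
So every sequence tending to $+\infty$ has a subsequence $(t_j)$ along
which $\mu_t$ has a weak-star limit, of the form $h\Leb$ with $h$
bounded and $G$-invariant. By Lemma \ref{lem:ergodic}, $h$ is a
constant. It remains to show that $h=\nu(G_w)/\nu(G)$.

Take $\varphi\geq0$ continuous, of integral $1$ and supported in the
unit ball. The functions $F_t(g)=\mu_t(\varphi\circ g)$ on $\SLH/G$
have integral $\nu(G_w)$ by Equation \eqref{eq:unfold}, and $F_{t_j}$
converges pointwise to $h$. The result follows by dominated
convergence, once we know that $g\Prim_\mmm$ has $O(t^8)$ points of
norm at most $t$, uniformly in $g\in\SLH$ and $t\geq1$.

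If these points lie on one $\HH$-line, this follows from Equation
\eqref{eq:line}. Otherwise, take two $\HH$-independent ones and
multiply them on the right by a fixed $\ZZ$-basis of $\OOO_r(\mmm)$.
This gives eight $\RR$-independent vectors of norm $O(t)$ in the
lattice $g(\mmm\times\mmm)$. Its Voronoi cells thus have diameter
$O(t)$, and their volume does not depend on $g$. So this lattice has
$O(t^8)$ points of norm at most $t$.
\end{proof}

The two assertions below correspond to the classification of the cusps
in \cite{KO} and to the cusp volumes computed in \cite{PP1}. We obtain
both from one splitting of $\OOO\times\OOO$.

\begin{lemm}\label{lem:split}
(1) The map $w\mapsto[\uuu_w]$ induces a bijection from
$\Ga\bs\Prim_\mmm$ to the set of right ideal classes of $\OOO$.

(2) For every $w\in\Prim_\mmm$, we have
$\displaystyle\nu(\Ga_w)=
\frac{D_A}{4\n(\mmm)^4\,|\OOO_\ell(\uuu_w)^\times|}$.
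\end{lemm}

\begin{proof}
Let $w=(x,y)\in\Prim_\mmm$. Consider the right linear map
$(u,v)\mapsto u-xy^{-1}v$, or $(u,v)\mapsto v$ if $y=0$. Its
restriction to $\OOO\times\OOO$ has image $\uuu_w$ and kernel
$w\,\mmm^{-1}$, where
$\mmm^{-1}=\{\lambda\in A:\mmm\lambda\subset\OOO\}$. The right module
$\uuu_w$ is projective by (O1), so there exists $w'\in A\times A$ with
\begin{equation}\label{eq:split}
\OOO\times\OOO=w\,\mmm^{-1}\oplus w'\,\uuu_w\;.
\end{equation}

(1) The class of $\uuu_w\simeq(\OOO\times\OOO)/w\mmm^{-1}$ depends
only on $\Ga w$. If $w_1$ and $w_2$ give the same class $[\uuu]$, then
after rescaling $w_i'$ we have
$\OOO\times\OOO=w_i\mmm^{-1}\oplus w_i'\uuu$ for $i=1,2$. The linear
map sending $w_1,w_1'$ to $w_2,w_2'$ then belongs to $\Ga$, which
proves injectivity. For any right fractional ideal $\uuu$, there
exists by (F2) an element $g\in\GL_2(A)$ mapping $\mmm^{-1}\times\uuu$
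onto $\OOO\times\OOO$. The vector $w=(x,y)=ge_1$ satisfies
$(\OOO x+\OOO y)^{-1}=\mmm^{-1}$. Hence $w\in\Prim_\mmm$, and
$\uuu_w\simeq\uuu$.

(2) Choose a real $r>0$ such that the matrix $g_w$ with columns $w$
and $rw'$ lies in $\SLH$. By Equation \eqref{eq:split}, we have
$g_w^{-1}(\OOO\times\OOO)=\mmm^{-1}\times r^{-1}\uuu_w$. Comparing
covolumes gives $r^4=\n(\uuu_w)^2/\n(\mmm)^2$. The group
$g_w^{-1}\Ga_wg_w$ is the stabilizer of this product lattice in $L$.
It is therefore defined by $\alpha\in\OOO_\ell(\uuu_w)^\times$ and
$\beta\in r\,\mmm^{-1}\uuu_w^{-1}$. By (O1), the last lattice has
covolume
$\frac{D_A}{4}\,r^4\n(\mmm)^{-2}\n(\uuu_w)^{-2}
=\frac{D_A}{4}\n(\mmm)^{-4}$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:G}]
We add the densities of the finitely many $\Ga$-orbits in
$\Prim_\mmm$. By Proposition \ref{prop:orbit}, Lemma \ref{lem:split}
and (F3),
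\begin{equation}\label{eq:sum}
\delta(\Prim_\mmm)=
\frac{D_A\prod_{p|D_A}(p-1)}{96\n(\mmm)^4\,\nu(\Ga)}\;.
\end{equation}
Using this to eliminate $\nu(\Ga)$, we get
$$
\delta(Gw)=\frac{[\Ga_w:G_w]\,\nu(\Ga_w)}{[\Ga:G]\,\nu(\Ga)}
=\frac{24\,[\Ga_w:G_w]\;\delta(\Prim_\mmm)}
{[\Ga:G]\,|\OOO_\ell(\uuu_w)^\times|\prod_{p|D_A}(p-1)}\;.
$$
Now apply Proposition \ref{prop:count} to $X=Gw$, with $\n(\mmm)s$ in
place of $s$, and insert Proposition \ref{prop:sieve}. Since
$\iota_H=\iota_G$ and $24\cdot\frac{45}{2}=540$, this is the stated
formula.
\end{proof}

\noindent{\bf Remark.}
The covolume of $\Ga$ in hyperbolic $5$-space, computed in \cite{PP1}
and in Emery's appendix to it, now follows by the method of
\cite{Sie2}. In the model $\HH\times\,]0,+\infty[$, the point
$g^{-1}(0,1)$ has height $\|ge_1\|^{-2}$, by the Iwasawa
decomposition. The map $g\mapsto g^{-1}(0,1)$ sends $dg$ to
$\kappa\Vol$ for some $\kappa>0$. Let $U\subset L$ be a lattice of
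translations of $\HH$ with covolume $1$. The set
$\{g\in\SLH/U:\|ge_1\|\leq1\}$ has measure $\pi^4/24$, the volume of
the unit ball of $V$. It is the preimage of the quotient by $U$ of the
horoball of heights at least $1$, which has volume $1/4$. Hence
$\kappa=\pi^4/6$. Since $-\id\in\Ga$ acts trivially, we have
$\nu(\Ga)=\frac{\kappa}{2}\covol(\Ga)$. Equation \eqref{eq:sum} and
Proposition \ref{prop:sieve} then give
$$
\covol(\SLO)=\frac{\zeta(3)}{11520}\prod_{p|D_A}(p^3-1)(p-1)\;.
$$

{\small
\begin{thebibliography}{Moo}

\bibitem[Bor]{Bor}
A.~Borel. {\it Introduction aux groupes arithm\'etiques}.
Hermann, 1969.

\bibitem[Eic]{Eic}
M.~Eichler. {\it \"Uber die Idealklassenzahl total definiter
Quaternionenalgebren}. Math. Z. {\bf 43} (1938) 102--109.

\bibitem[GP]{GP}
A.~Gorodnik and F.~Paulin. {\it Counting orbits of integral points in
families of affine homogeneous varieties and diagonal flows}.
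J. Mod. Dyn. {\bf 8} (2014) 25--59; arXiv:1110.5773.

\bibitem[KO]{KO}
V.~Krafft and D.~Osenberg. {\it Eisensteinreihen f\"ur einige
arithmetisch definierte Untergruppen von $\SLH$}.
Math. Z. {\bf 204} (1990) 425--449.

\bibitem[Moo]{Moo}
C.~C.~Moore. {\it Ergodicity of flows on homogeneous spaces}.
Amer. J. Math. {\bf 88} (1966) 154--178.

\bibitem[PP1]{PP1}
J.~Parkkonen and F.~Paulin. {\it On the arithmetic and geometry of
binary Hamiltonian forms}, with an appendix by V.~Emery.
Algebra \& Number Theory {\bf 7} (2013) 75--115; arXiv:1105.2290.

\bibitem[PP2]{PP2}
J.~Parkkonen and F.~Paulin. {\it \'Equidistribution, comptage et
approximation par irrationnels quadratiques}.
J. Mod. Dyn. {\bf 6} (2012) 1--40.

\bibitem[PP3]{PP3}
J.~Parkkonen and F.~Paulin. {\it On the arithmetic of crossratios and
generalised Mertens' formulas}. Ann. Fac. Sci. Toulouse {\bf 23}
(2014) 967--1022; arXiv:1308.5500.

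\bibitem[Rei]{Rei}
I.~Reiner. {\it Maximal orders}. Academic Press, 1975.

\bibitem[SS]{SS}
M.~Sato and T.~Shintani. {\it On zeta functions associated with
prehomogeneous vector spaces}. Ann. of Math. {\bf 100} (1974) 131--170.

\bibitem[Sch]{Sch}
S.~Schanuel. {\it Heights in number fields}.
Bull. Soc. Math. France {\bf 107} (1979) 433--449.

\bibitem[Sie1]{Sie1}
C.~L.~Siegel. {\it The average measure of quadratic forms with given
determinant and signature}. Ann. of Math. {\bf 45} (1944) 667--685.

\bibitem[Sie2]{Sie2}
C.~L.~Siegel. {\it A mean value theorem in geometry of numbers}.
Ann. of Math. {\bf 46} (1945) 340--347.

\bibitem[Vee]{Vee}
W.~A.~Veech. {\it Siegel measures}.
Ann. of Math. {\bf 148} (1998) 895--944.

\bibitem[Vig]{Vig}
M.-F.~Vign\'eras. {\it Arithm\'etique des alg\`ebres de quaternions}.
Lect. Notes in Math. {\bf 800}, Springer Verlag, 1980.

\end{thebibliography}
}

\end{document}
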